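\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{On a theorem of Geisser and Hesselholt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

One calls a ring $R$ $K_n$-regular when $K_n(R) \to K_n(P)$ is bijective
for every polynomial $R$-algebra $P$ in finitely many variables. Regular
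noetherian rings have this property for every $n$, by a theorem of
Quillen~\cite{quillen}. Vorst~\cite{vorst} conjectured that, among the
commutative rings of dimension $d$ that are essentially of finite type
over a field, the regular ones are the only ones that are
$K_{d+1}$-regular. In characteristic zero, this is a theorem of
Corti\~{n}as, Haesemeyer, and Weibel~\cite{chw}. In positive
characteristic, Geisser and Hesselholt~\cite{ghvorst} proved the theorem
below under the further assumptions that $k$ is infinite and admits strong
resolution of singularities, and Kerz, Strunk, and Tamme~\cite{kst}
removed these assumptions. Our purpose is to give a short proof that uses
only the basic theorems of algebraic $K$-theory.

\begin{bigthm}\label{main}
Suppose that $R$ is a localization of a finitely generated commutative
algebra of dimension $d$ over a perfect field $k$ of characteristic
$p > 0$. If $R$ is $K_{d+1}$-regular, then it is regular.
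\end{bigthm}

The proof in~\cite{ghvorst} rests on the vanishing of the homotopy
$K$-groups $KH_q(R,\Z/p\Z)$ for $q > d$. This is deduced from resolution
of singularities, from Haesemeyer's descent theorem~\cite{haesemeyer}, and
from the theorem of Geisser and Levine~\cite{geisserlevine}. The proof
in~\cite{kst} follows the same strategy, but replaces resolution by the
Zariski--Riemann space and a vanishing theorem for the $K$-theory of
valuation rings, obtained independently by Kelly and
Morrow~\cite{kellymorrow}. That theorem depends in turn on the comparison
with topological cyclic homology due to Clausen, Mathew, and
Morrow~\cite{cmm} and on Gabber's Cartier isomorphism for valuation rings.
None of these results is used here, and homotopy $K$-theory does not
appear. Their place is taken by one localization sequence and by a
calculation in the Grothendieck group of finitely generated modules. The
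same argument gives the more general result of~\cite{kst} for excellent
$\F_p$-algebras; see Theorem~\ref{excellent}.

In outline, the proof runs as follows. If $R$ is not regular, then, after
localizing and possibly decreasing $d$, we find an element $x$ of the
maximal ideal and units $u_1,\dots,u_d$ such that $R[1/x]$ is regular and
$dx,du_1,\dots,du_d$ are linearly independent at the closed point. We
study the symbol $\{1-x,u_1,\dots,u_d\}$ by means of the family
$$\{1-xt^q,u_1,\dots,u_d\},$$
where $q$ is a large power of $p$. The obstruction to extending this
family over the whole affine line is its residue along the divisor
$xt^q = 1$. Now $t$ is a $q$th root of $1/x$ on this divisor, and if we
also adjoin $q$th roots of $u_1,\dots,u_d$, then we have extracted roots
of $d+1$ functions in dimension $d$. The resulting ring is so far from
being reduced that its class in $G_0$ is divisible by $p$, and a transfer
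shows that the residue is divisible by $p$ too. Thus, modulo $p$, the
family extends, and by $K$-regularity it is constant. Comparing $t=1$ with
$t=0$, we find in Theorem~\ref{divisible} that the symbol is divisible by
$p$. On the other hand, the Dennis trace shows in Theorem~\ref{detect}
that it is not. This last step is the idea of~\cite{ghvorst}; we shorten
it by evaluating a single cocycle.

All rings below are commutative, and $\Omega_R$ is the module of absolute
K\"{a}hler differentials. The residue fields of a ring are the fields
$\kappa(\fq)$ at all of its prime ideals $\fq$.

\section{$K$-theory}\label{ktheorysection}

The goal of this section is the divisibility statement of
Theorem~\ref{divisible}. The $p$-rank $\rho(L)$ of a field $L$ of
characteristic $p$ is defined by $[L:L^p] = p^{\rho(L)}$. It is unchanged
by a finite extension $L'/L$, because $[L'^p:L^p] = [L':L]$. Hence, for a
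field finitely generated over a perfect field, it equals the transcendence
degree. For a noetherian ring $B$, we write $G_*(B)$ for the $K$-theory of
the category of finitely generated $B$-modules.

\begin{prop}\label{roots}
Let $n$ and $r$ be positive integers, and let $B$ be a noetherian
$\F_p$-algebra of dimension less than $r$ whose residue fields all have
$p$-rank less than $n$. Given $b_1,\dots,b_n \in B$, put
$$B_s = B[z_1,\dots,z_n]/(z_1^{p^s}-b_1,\dots,z_n^{p^s}-b_n).$$
Then the class $[B_r] \in G_0(B_r)$ is divisible by $p$.
\end{prop}

\begin{proof}
Let $F_j(B) \subset G_0(B)/pG_0(B)$ be the subgroup generated by the
modules whose support has dimension at most $j$. A finitely generated
module has a prime filtration, that is, a finite filtration with quotients
of the form $B/\fq$ with $\fq$ prime. So $F_j(B)$ is generated by the
classes $[B/\fq]$ with $\dim(B/\fq) \leqslant j$, and $F_{-1}(B) = 0$. As
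$B_1$ is free over $B$, extension of scalars defines a map
$G_0(B) \to G_0(B_1)$. We claim that it takes $F_j(B)$ into
$F_{j-1}(B_1)$.

Fix a prime $\fq$ with $\dim(B/\fq) \leqslant j$. The $p$th power of every
element of $B_1$ lies in $B$. Therefore, the radical $\fq_1$ of $\fq B_1$
is the unique prime above $\fq$, and the fields $L = \kappa(\fq)$ and
$L' = \kappa(\fq_1)$ satisfy $L'^p \subset L$. It follows that
$$[L':L] = [L'^p:L^p] \leqslant [L:L^p] < p^n.$$
The localization of $B_1/\fq B_1$ at $\fq_1$ is the artinian local ring
$B_1 \otimes_B L$, which has residue field $L'$ and is of dimension $p^n$
as an $L$-vector space. Its length $\ell = p^n/[L':L]$ is thus divisible
by $p$. In a prime filtration of the $B_1$-module $B_1/\fq B_1$, the
quotient $B_1/\fq_1$ occurs exactly $\ell$ times. The other quotients
belong to primes that strictly contain $\fq_1$, so they have dimension
less than $\dim(B_1/\fq_1) = \dim(B/\fq)$. This proves the claim.

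Each $B_s$ is finite over $B$, so its residue fields again have $p$-rank
less than $n$. Moreover, $B_{s+1}$ is obtained from $B_s$ by adjoining
$p$th roots of $z_1,\dots,z_n$. We may therefore apply the claim $r$
times, starting from $[B] \in F_{r-1}(B)$, and we obtain
$[B_r] \in F_{-1}(B_r) = 0$.
\end{proof}

We next recall the standard facts about transfers and localization that we
need. For units $u_1,\dots,u_d$ of a ring $C$, the symbol
$\{u_1,\dots,u_d\} \in K_d(C)$ is the product of their classes in
$K_1(C)$; the empty symbol is $1 \in K_0(C)$. If $C$ is noetherian, then
$G_*(C)$ is a module over the graded-commutative ring $K_*(C)$. If
$\pi \colon C \to C'$ makes $C'$ a finite free $C$-module, then
restriction of scalars defines transfer maps $\pi_*$ on $K$-theory and on
$G$-theory, and for $a \in K_*(C')$ and $b \in K_*(C)$,
\begin{equation}\label{transfer}
\pi_*(a \cdot \pi^*b) = \pi_*(a) \cdot b, \qquad
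\pi_*([C'] \cdot a) = [C] \cdot \pi_*(a).
\end{equation}
The first identity is the projection formula~\cite[V.3.3.2]{kbook}. The
second holds in $G_*(C)$ and says that restriction of scalars commutes
with the inclusion of the finitely generated projective modules among all
finitely generated modules.

Let $S$ be a noetherian ring of finite dimension, and let $h \in S$ be a
non-zero-divisor such that $S_{\fp}$ is regular for every prime $\fp$ that
contains $h$. For $d \geqslant 0$, there is an exact sequence
\begin{equation}\label{localization}
K_{d+1}(S) \to K_{d+1}(S[1/h]) \xrightarrow{\partial} G_d(S/hS) \to
K_d(S) \to K_d(S[1/h]).
\end{equation}
Indeed, Quillen's localization theorem for projective modules
(\cite{grayson}, \cite[V.7.1]{kbook}) gives such a sequence whose middle
term is $K_d$ of the category of finitely generated $h$-power torsion
modules of finite projective dimension. By the regularity assumption,
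every finitely generated $h$-power torsion module has finite projective
dimension, so d\'{e}vissage~\cite[\S5, Theorem~4]{quillen} identifies this
term with $G_d(S/hS)$. Up to sign, the boundary map is $K_*(S)$-linear and
takes $\{h\}$ to $[S/hS]$. Hence, for units $u_1,\dots,u_d$ of $S$,
\begin{equation}\label{residue}
\partial\{h,u_1,\dots,u_d\} = \pm\,[S/hS] \cdot \{u_1,\dots,u_d\}.
\end{equation}

\begin{theorem}\label{divisible}
Let $R$ be a noetherian local $\F_p$-algebra, and let $d \geqslant 0$ be
an integer such that $K_i(R) \to K_i(R[t])$ is bijective for $i = d$ and
$i = d+1$. Let $x$ be an element of the maximal ideal such that $R[1/x]$
is regular and all residue fields of $R[1/x]$ have $p$-rank at most $d$.
Then, for all units $u_1,\dots,u_d$ of $R$,
$$\{1-x,u_1,\dots,u_d\} \in pK_{d+1}(R).$$
\end{theorem}

\begin{proof}
Choose $r > \dim(R)$, and put $q = p^r$, $S = R[t]$, and $h = 1-xt^q$. The
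polynomial $h$ is a non-zero-divisor, since its constant term is $1$. A
prime of $S$ that contains $h$ does not contain $x$, and $S[1/x]$ is
regular. So we have the sequence~\eqref{localization}. We consider the
symbol
$$\sigma = \{h,u_1,\dots,u_d\} \in K_{d+1}(S[1/h])$$
and first show that $\partial\sigma$ is divisible by $p$. Let
$$C = S/hS = R[1/x][t]/(t^q-x^{-1}), \qquad
C' = C[v_1,\dots,v_d]/(v_1^q-u_1,\dots,v_d^q-u_d),$$
and let $\pi \colon C \to C'$ be the inclusion. Proposition~\ref{roots},
applied to $B = R[1/x]$ and the $d+1$ elements $x^{-1},u_1,\dots,u_d$,
shows that $[C'] = p\alpha$ for some $\alpha \in G_0(C')$.

If $u$ is a unit of an $\F_p$-algebra $E$, then the transfer from
$E[v]/(v^q-u)$ to $E$ takes $\{v\}$ to $\{u\}$. For in the basis
$1,v,\dots,v^{q-1}$, multiplication by $v$ is the product of
$\operatorname{diag}(u,1,\dots,1)$ and a permutation matrix whose sign
$(-1)^{q-1}$ equals $1$ in $\F_p$. Adjoining the $v_i$ one at a time and
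using the projection formula at each step, we find that
$\pi_*\{v_1,\dots,v_d\} = \{u_1,\dots,u_d\}$ in $K_d(C)$. Hence,
by~\eqref{residue} and~\eqref{transfer},
$$\pm\,\partial\sigma = [C] \cdot \{u_1,\dots,u_d\}
= \pi_*([C'] \cdot \{v_1,\dots,v_d\})
= p\,\pi_*(\alpha \cdot \{v_1,\dots,v_d\}).$$

We now use the hypothesis on the $K$-groups of $R[t]$. Since $h(0) = 1$
and $h(1) = 1-x$ are units of $R$, evaluation at $t = 0$ and at $t = 1$
defines maps
$$\ev_0,\ev_1 \colon K_*(S[1/h]) \to K_*(R),$$
both left inverse to the map $K_*(R) \to K_*(S[1/h])$. The latter is thus
injective, and as $K_d(R) = K_d(S)$, so is the last map
in~\eqref{localization}. Therefore $\partial$ is surjective, and we can
write $\partial\sigma = p\,\partial\tau$ with $\tau \in K_{d+1}(S[1/h])$.
By exactness, $\sigma - p\tau$ comes from $K_{d+1}(S) = K_{d+1}(R)$, so
$\ev_0$ and $\ev_1$ agree on it. Since
$\ev_0(\sigma) = \{1,u_1,\dots,u_d\} = 0$, we arrive at
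$$\{1-x,u_1,\dots,u_d\} = \ev_1(\sigma) - \ev_0(\sigma)
= p\,(\ev_1(\tau) - \ev_0(\tau)),$$
which proves the theorem.
\end{proof}

\begin{remark}
Transfers along purely inseparable extensions were used by Bass and
Tate~\cite{basstate} to study the $p$-divisibility of symbols over fields
of finite $p$-rank. The comparison of two specializations by means of
transfers and homotopy invariance is in the spirit of Suslin's rigidity
theorem~\cite{suslin}.
\end{remark}

\section{Hochschild homology}\label{hochschildsection}

This section supplies the opposite conclusion for symbols whose entries
have independent differentials.

\begin{theorem}\label{detect}
Let $R$ be a local $\F_p$-algebra with residue field $\kappa$, and let
$u_1,\dots,u_n$ be units of $R$, with $n \geqslant 1$, such that
$du_1,\dots,du_n$ are linearly independent in $\Omega_R \otimes_R \kappa$.
Then $\{u_1,\dots,u_n\} \notin pK_n(R)$.
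\end{theorem}

We will construct a homomorphism $K_n(R) \to \kappa$ that is non-zero on
this symbol. It factors through the Hochschild homology group $\HH_n(R)$.
The Hochschild complex has $R^{\otimes(n+1)}$ in degree $n$, and its
differential is $b = \sum_{i=0}^n (-1)^id_i$, where $d_i$ multiplies the
factors $a_i$ and $a_{i+1}$ of $a_0 \otimes \dots \otimes a_n$ for
$i < n$, and where $d_n$ takes this tensor to
$a_na_0 \otimes a_1 \otimes \dots \otimes a_{n-1}$.

\begin{lemma}\label{cocycle}
For any derivations $D_1,\dots,D_n \colon R \to \kappa$, the formula
$$\varphi(a_0 \otimes \dots \otimes a_n) = a_0D_1(a_1) \cdots D_n(a_n)$$
defines a homomorphism $\varphi \colon \HH_n(R) \to \kappa$.
\end{lemma}

\begin{proof}
Let $a = a_0 \otimes \dots \otimes a_{n+1}$, and for
$1 \leqslant i \leqslant n+1$, put
$$T_i = a_0a_i \prod_{1 \leqslant j < i} D_j(a_j)
\prod_{i \leqslant j \leqslant n} D_j(a_{j+1}).$$
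Then $\varphi(d_0a) = T_1$ and $\varphi(d_{n+1}a) = T_{n+1}$, while the
Leibniz rule gives $\varphi(d_ia) = T_i + T_{i+1}$ for
$1 \leqslant i \leqslant n$. The alternating sum $\varphi(ba)$ of these
terms is zero.
\end{proof}

\begin{remark}
The cocycle $\varphi$ is the classical cup product of the derivations
$D_i$. Theorem~\ref{detect} is a variant of~\cite[Theorem~2.1]{ghvorst},
which is proved there by determining the Hochschild homology of
$\kappa[x_1,\dots,x_r]/(x_1,\dots,x_r)^2$ relative to $\kappa$; see
also~\cite[Section~4]{kst}. For that algebra, using $\varphi$ amounts to
reading off the coefficient of $1 \otimes x_1 \otimes \dots \otimes x_n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{detect}]
By linear independence, there are derivations $D_i \colon R \to \kappa$
with $u_j^{-1}D_i(u_j) = \delta_{ij}$. The Dennis trace
$K_*(R) \to \HH_*(R)$ sends the class of a unit $u$ to the class of
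$u^{-1} \otimes u$, and it is multiplicative for the shuffle product on
the target; see~\cite[Section~8.4]{loday}
and~\cite[Corollary~6.4.1]{ghschemes}. The trace of $\{u_1,\dots,u_n\}$ is
therefore represented by
$$\sum_{w \in \Sigma_n} \operatorname{sgn}(w)\,(u_1 \cdots u_n)^{-1}
\otimes u_{w(1)} \otimes \dots \otimes u_{w(n)}.$$
The map $\varphi$ of Lemma~\ref{cocycle} takes the term with
$w = \operatorname{id}$ to $1$ and all other terms to $0$. So the
composite $K_n(R) \to \HH_n(R) \to \kappa$ is non-zero on the symbol. It
vanishes on $pK_n(R)$, since $\kappa$ has characteristic $p$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We now combine the two preceding sections, and then record an extension to
excellent rings. As in~\cite{ghvorst}, we use two general theorems of
Vorst: a $K_n$-regular ring is $K_i$-regular for all
$i \leqslant n$~\cite[Corollary~2.1]{vorst}, and its localizations at
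prime ideals are again $K_n$-regular (\cite[1.9]{vorst},
\cite[Theorem~2.1]{vorst1}).

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $R$ is not regular, and let $\fp$ be minimal among the primes
for which $R_{\fp}$ is not regular. The hypotheses are preserved if we
replace $R$ by $R_{\fp}$. We may thus assume that $R$ is a non-regular
local ring, with maximal ideal $\fm$ and residue field $\kappa$, and that
$R[1/x]$ is regular for every $x \in \fm$. (The zero ring counts as
regular.)

Since $k$ is perfect, the $p$-rank of a residue field of $R$ is its
transcendence degree over $k$, and so is at most $d$. The dimension
formula for finitely generated $k$-algebras shows that for every prime
$\fq \subset R$,
\begin{equation}\label{dimension}
\rho(\kappa(\fq)) = \dim(R/\fq) + \rho(\kappa).
\end{equation}
Hence $\delta = \dim(R) + \rho(\kappa)$ is the largest $p$-rank of a
residue field of $R$. In particular $\delta \leqslant d$, so $R$ is both
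$K_{\delta}$-regular and $K_{\delta+1}$-regular.

As $\kappa$ is separable over $\F_p$, the sequence
$$0 \to \fm/\fm^2 \to \Omega_R \otimes_R \kappa \to \Omega_{\kappa} \to 0$$
is exact, and its right-hand term has dimension
$\rho(\kappa)$~\cite[Theorems~25.2, 26.5, and~26.9]{matsumura}. Because
$R$ is not regular, its left-hand term has dimension greater than
$\dim(R)$. So the middle term has dimension at least $\delta+1$, and there
exists $x \in \fm$ such that $dx$ is non-zero in it. Moreover, $\Omega_R$
is generated by differentials of units, since for every $a \in R$, one of
$a$ and $1+a$ is a unit. We can therefore choose units
$u_1,\dots,u_{\delta}$ such that $d(1-x),du_1,\dots,du_{\delta}$ are
linearly independent in $\Omega_R \otimes_R \kappa$. The symbol
$$\{1-x,u_1,\dots,u_{\delta}\} \in K_{\delta+1}(R)$$
is now divisible by $p$ according to Theorem~\ref{divisible}, and not
divisible by $p$ according to Theorem~\ref{detect}. This contradiction
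shows that $R$ is regular.
\end{proof}

The following result is due to Kerz, Strunk, and
Tamme~\cite[Theorem~A]{kst}.

\begin{theorem}\label{excellent}
Suppose that $R$ is an excellent noetherian $\F_p$-algebra whose residue
fields all have $p$-rank at most $d$. If $R$ is $K_{d+1}$-regular, then it
is regular.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{main}, the field $k$ served only to bound the
$p$-ranks of the residue fields by $d$ and to establish~\eqref{dimension}.
The bound is now a hypothesis. By results of Kunz, an excellent local
$\F_p$-algebra whose residue field has finite $p$-rank has finite
Frobenius endomorphism~\cite[Corollary~2.6]{kunz}, and~\eqref{dimension}
holds in every noetherian local $\F_p$-algebra with finite Frobenius
endomorphism~\cite[Proposition~2.3]{kunz}. So the same proof applies.
\end{proof}

\begin{remark}
For a $d$-dimensional algebra of finite type over a field of finite
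$p$-rank $s$, Theorem~\ref{excellent} shows that $K_{d+s+1}$-regularity
implies regularity. Vorst's conjecture predicts that $K_{d+1}$-regularity
suffices, and we do not prove this for $s > 0$.
\end{remark}

\end{document}
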